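\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Bounding the number of cycles in a graph\\ beyond its degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a simple graph with $m$ edges has $O(1.3815^m)$ cycles, lowering the base $1.3840$ obtained by Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle. We also prove their conjectured bound for graphs of girth at least $254$, and show that the optimal base tends to $(125/49)^{1/3}\approx1.3664$ as the girth grows.
\end{abstract}

\section{Introduction}

How many cycles can be built from $m$ edges? Kir\'aly~\cite{K} conjectured that for simple graphs the answer is $O(1.4^m)$. Arman and Tsaturian~\cite{AT} proved the bound $O(3^{m/3})$. Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite{DMNNP} then confirmed the conjecture with the bound $O(\gamma_0^m)$, where $\gamma_0\approx1.3840$. To our knowledge this is the best bound to date. Our first result improves it.

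\begin{theorem}\label{thm-main}
Let $\gamma=e^{0.32312}<1.3815$. The number of cycles in a simple graph with $m$ edges is $O(\gamma^m)$.
\end{theorem}

Applied with $m\le 3n$, this also improves the planar bound $O(2.643^n)$ of~\cite{DMNNP}.

\begin{corollary}
The number of cycles in a simple planar graph on $n$ vertices is $O(2.637^n)$.
\end{corollary}

In the other direction, Arman and Tsaturian~\cite{AT} used a chain of copies of $K_4$ to obtain $\Omega(\kappa_1^m)$ cycles, where $\kappa_1=(2+2\sqrt2)^{1/5}\approx1.3701$. This is expected to be optimal.

\begin{conjecture}[\cite{DMNNP}]\label{conj}
The number of cycles in a simple graph with $m$ edges is $O(\kappa_1^m)$.
\end{conjecture}

We do not settle Conjecture~\ref{conj} in general. Our second result proves it for graphs of large girth, and determines the limiting growth rate for such graphs.

\begin{theorem}\label{thm-girth}
Let $\kappa_*=(125/49)^{1/3}\approx1.3664$ and let $g\ge3$. A graph with $m$ edges and girth at least $g$ has at most $(2^{1/g}\kappa_*)^m$ cycles, and hence at most $\kappa_1^m$ cycles if $g\ge254$. For every fixed $g$, there are graphs with $m$ edges, girth at least $g$ and at least $\kappa_*^{m-o(m)}$ cycles.
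\end{theorem}

The upper bound comes from a more general inequality (Theorem~\ref{thm-bethe}). It bounds the number of cycles by what is known in statistical physics as the Bethe approximation, multiplied by an explicit factor accounting for short cycles. The closest earlier result we know of is due to Dong and Jain~\cite{DJ}, who used an inductive entropy inequality to obtain optimal girth-dependent bounds for the Bethe approximation of the permanent. The lower bound comes from random regular graphs, whose long cycles were counted by Garmo~\cite{G}; see also Marinari and Monasson~\cite{MM}.

Theorem~\ref{thm-main} follows from a bound (Theorem~\ref{thm-paths}) on the number $p_{s,t}(G)$ of paths between two vertices $s$ and $t$ of a graph $G$. The inductive scheme, in which $s$ is deleted together with the trees that its deletion leaves hanging, is taken from~\cite{DMNNP}. The new ingredient is to give weights to edges as well as to vertices, so that the induction keeps track of which degrees are adjacent.

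In Section~\ref{sec-results} we prove Theorem~\ref{thm-bethe}, state Theorem~\ref{thm-paths}, and deduce Theorems~\ref{thm-main} and~\ref{thm-girth}. Theorem~\ref{thm-paths} is proved in Section~\ref{sec-proof}. The calculations needed along the way are collected in Section~\ref{sec-post}. Graphs are simple unless stated otherwise, logarithms are natural, and $[A]$ is $1$ if the statement $A$ holds and $0$ if it does not.

\section{Main Results}\label{sec-results}

\subsection{A bound for graphs with few short cycles}

Let $b_*(0)=b_*(1)=1$, and for $d\ge2$ let
$$b_*(d)=(d+1)\Bigl(\frac{d-1}{d+1}\Bigr)^{d/2}.$$
Let $\tau^*(G)$ be the minimum of $\sum_e w_e$ over all assignments of lengths $w_e\ge0$ to the edges of $G$ under which every cycle has length at least $1$. Let $\Omega(G)$ be the family of sets $X\subseteq E(G)$ such that every vertex is incident with either zero or two edges of $X$. This family includes all cycles of $G$.

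\begin{theorem}\label{thm-bethe}
Every graph $G$ satisfies
$$|\Omega(G)|\le 2^{\tau^*(G)}\prod_{v\in V(G)}b_*(\deg v).$$
\end{theorem}

Equality holds for disjoint unions of cycles. For the proof, write $\mathrm H$ for Shannon entropy and let $h(x)=-x\log x-(1-x)\log(1-x)$. Consider random subsets $Y$ of $\{1,\dots,d\}$ with $|Y|\in\{0,2\}$. Their vectors of marginals $p_i=\Pr(i\in Y)$ form a polytope $P_d$. For $p\in P_d$, let $\eta_d(p)$ be the largest entropy of such a set $Y$ with marginals $p$. We prove the following lemma in Section~\ref{sec-post}. Part~(b) is an analogue of Vontobel's concavity theorem for the Bethe permanent~\cite{V}.

\begin{lemma}\label{lem-concave}
The following hold on $P_d$.
\begin{itemize}
\item[(a)] For each $i$, the function $\eta_d(p)-h(p_i)$ is concave.
\item[(b)] The function $\eta_d(p)-\frac12\sum_i h(p_i)$ is concave, and its maximum is $\log b_*(d)$.
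\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-bethe}]
Fix lengths $w_e$ attaining $\tau^*(G)$. Let $X$ be any random element of $\Omega(G)$, let $p_e=\Pr(e\in X)$, and let $\eta_v(p)$ denote $\eta_{\deg v}$ evaluated at the marginals of the edges incident with $v$. We claim that
\begin{equation}\label{eq-bethe}
\mathrm H(X)\le B(p),\qquad\text{where}\quad B(p)=\sum_v\eta_v(p)-\sum_e(1-w_e)h(p_e).
\end{equation}
By Lemma~\ref{lem-concave}(b) we have $B(p)\le\sum_v\log b_*(\deg v)+\tau^*(G)\log2$, so the theorem follows on taking $X$ uniform.

We prove (\ref{eq-bethe}) by induction on the size of the support of $X$. If $X$ is constant, then $\mathrm H(X)=0\le B(p)$. Otherwise choose an edge $e_0$ with $0<p_{e_0}<1$. Let $p^1$ and $p^0$ be the marginals of $X$ conditioned on $e_0\in X$ and on $e_0\notin X$, respectively. For a function $A$ of the marginals, put
$$J(A)=A(p)-p_{e_0}A(p^1)-(1-p_{e_0})A(p^0).$$
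This is linear in $A$, and non-negative when $A$ is concave. Write $J_v$ and $J_e$ for its values on the functions $\eta_v(p)$ and $h(p_e)$. Then $J_e\ge0$ for all $e$, and $J_{e_0}=h(p_{e_0})$. The chain rule and the induction hypothesis give $\mathrm H(X)\le J_{e_0}+B(p)-J(B)$. It is therefore enough to show that
\begin{equation}\label{eq-J}
\sum_vJ_v\ge J_{e_0}+\sum_e(1-w_e)J_e.
\end{equation}

Let $o$ be the midpoint of $e_0$, and measure distances using $w$. Take a shortest-path tree $T$ from $o$ that spans its component and contains both halves of $e_0$. For a vertex $v$ of this component, let $e_v$ be the first edge on the path in $T$ from $v$ to $o$; thus $e_v=e_0$ for both ends of $e_0$. Set $y_v=\max\{0,\frac12-\dist(o,v)\}$, with $y_v=0$ in other components. Note that $|y_u-y_v|\le w_{uv}$ for every edge $uv$.

Lemma~\ref{lem-concave} gives $J_v\ge J_{e_v}$ and $J_v\ge\frac12\sum_{e\ni v}J_e$. Combining these with coefficients $2y_v$ and $1-2y_v$ yields
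$$J_v\ge2y_vJ_{e_v}+\Bigl(\frac12-y_v\Bigr)\sum_{e\ni v}J_e,$$
where the first term is omitted if $y_v=0$. Sum over all $v$, and consider the coefficient of $J_e$ for an edge $e=uv$.
\begin{itemize}
\item If $e=e_0$, it is $1+y_u+y_v\ge2-w_e$.
\item If $e=e_v\ne e_0$, it is $1+y_v-y_u\ge1-w_e$.
\item If $e$ is not in $T$, it is $1-y_u-y_v$. This is at least $1-w_e$ when $y_u=0$ or $y_v=0$. Otherwise $T+e$ contains a cycle of length at most $(\frac12-y_u)+(\frac12-y_v)+w_e$. This length is at least $1$, so again $1-y_u-y_v\ge1-w_e$.
\end{itemize}
This proves (\ref{eq-J}).
\end{proof}

\subsection{Introducing Theorem~\ref{thm-paths}}

We now turn to graphs of arbitrary girth. It will be enough to treat degrees between $2$ and $7$. Define $\beta$, $\nu$, $a_k$ and $\omega_k$ by the following table.
$$
\begin{array}{c|cccccc|l}
d&2&3&4&5&6&7\\ \hline
\beta(d)&0.0720&0.3826&0.6213&0.7998&0.9597&1.1197\\
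\nu(d)&0&0&0&0.0080&0.0200&0.0200\\ \hline
a_2(d)&0.1894&0.1894&0.1894&0.1752&0.1500&0.1500&\omega_2=0.5\\
a_3(d)&0.0946&0.0946&0.0946&0.1020&0.1020&0.1020&\omega_3=0.391\\
a_4(d)&0.0290&0.0290&0.0455&0.0587&0.0587&0.0587&\omega_4=0.3333\\
a_k(d),\ k\ge5&0.0342&0.0342&0.0380&0.0412&0.0412&0.0412&\omega_k=0.306
\end{array}
$$
All these decimals are exact. Let
\begin{align*}
f_0(d,d')&=0.0032\,[d\ge5][d'\ge5]-0.0038\bigl([d\le3][d'\ge5]+[d\ge5][d'\le3]\bigr),\\
f(d,d')&=f_0(d,d')+[d=2]\nu(d')+[d'=2]\nu(d).
\end{align*}
For a graph $G$ with all degrees in $\{2,\dots,7\}$ and a vertex $s$ of degree $k$, define
\begin{align*}
F(G)&=\sum_{v\in V(G)}\beta(\deg v)+\sum_{uv\in E(G)}f(\deg u,\deg v),\\
\Phi_s(G)&=-1-\log\omega_k+\sum_{v\in N(s)}a_k(\deg v)\\
&\qquad+\sum_{v\ne s}\beta(\deg v)+\sum_{uv\in E(G-s)}f(\deg u,\deg v),
\end{align*}
where all degrees are taken in $G$.

Call $(G,s,t)$ \emph{admissible} if all degrees of $G$ lie in $\{2,\dots,7\}$, and $t$ lies on a triangle whose other two vertices have degree two and are different from $s$. We allow $s=t$. The triangle serves only to keep $t$ from being deleted during the induction.

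\begin{theorem}\label{thm-paths}
If $(G,s,t)$ is admissible, then $p_{s,t}(G)\le e^{\Phi_s(G)}$.
\end{theorem}

Let us explain where the gain comes from. In~\cite{DMNNP} a vertex of degree $d$ contributes a factor $b(d)$. As observed there, chains of triangles force $b(2)b(4)\ge2$, and the inductive step forces $b(k+1)^k\ge kb(k)^{k-1}$. Together these give $b(5)^{2/5}\ge\gamma_0$, so that argument cannot be improved by a different choice of $b$.

The critical step is the one where $s$ has degree four and the graph near $s$ is otherwise a $5$-regular tree. Deleting $s$ then destroys the weight $0.0032$ of sixteen edges, four at each neighbor of $s$. This lets us lower $\beta(5)$ by $4\cdot0.0032$, whereas in the final count a vertex of degree five carries only $2.5\cdot0.0032$ of edge weight. The remaining parameters absorb the losses in steps where several degrees are mixed. In particular, $\nu$ pays for steps where several short paths lead from $s$ to one vertex of high degree.

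\subsection{Implications of Theorems~\ref{thm-bethe} and~\ref{thm-paths}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $(G,s,t)$ is admissible. We can write $F(G)$ as a sum over edges, in which an edge with ends of degrees $d$ and $d'$ contributes $\beta(d)/d+\beta(d')/d'+f(d,d')$. We have $\beta(d)/d\le0.15996$ for all $d$. Hence the contribution is at most $2\cdot0.15996+0.0032=\log\gamma$ if $d,d'\ge3$, and at most $0.036+0.15996+0.0162<\log\gamma$ otherwise. Since $\Phi_s(G)-F(G)$ is bounded, Theorem~\ref{thm-paths} gives $p_{s,t}(G)\le C\gamma^{|E(G)|}$ for an absolute constant $C$.

Next we show, by induction on $m$, that $p_{s,t}(G)\le C\gamma^{m+6}$ for any graph $G$ with $m$ edges and any distinct $s,t\in V(G)$. We may assume that $p_{s,t}(G)>0$ and that $G$ has no isolated vertices. If some edge $e$ lies on at most a quarter of the paths from $s$ to $t$, then $p_{s,t}(G)\le\frac43p_{s,t}(G-e)$, and we are done because $\frac43<\gamma$. Otherwise $s$ and $t$ have degree between one and three, and all other vertices have degree between two and seven. Attaching a pendant triangle to each of $s$ and $t$ now gives an admissible triple with $m+6$ edges and the same paths.

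Finally, order the edges of $G$ as $e_1,\dots,e_m$. A cycle whose last edge is $e_i$ consists of $e_i$ and a path between its ends using only $e_1,\dots,e_{i-1}$. Thus $G$ has at most $\sum_{i=1}^mC\gamma^{i+5}=O(\gamma^m)$ cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
For $d=2,\dots,7$, the values of $b_*(d)^{2/d}$ to four decimal places are $1$, $1.2599$, $1.3416$, $1.3651$, $1.3664$ and $1.3586$. The derivative of $\frac2d\log b_*(d)$ has the sign of $\frac{d}{d+1}+\frac{d^2}{d^2-1}-\log(d+1)$, which is negative for $d\ge7$. Hence $b_*(d)\le\kappa_*^{d/2}$ for all $d$, with equality for $d=6$. If $G$ has girth at least $g$, then $\tau^*(G)\le m/g$, and Theorem~\ref{thm-bethe} gives the upper bound. Moreover, $\log(\kappa_1/\kappa_*)>0.00273>(\log2)/254$.

For the lower bound, fix $d\ge3$. Take a random $d$-regular multigraph on an even number $n$ of vertices, formed by pairing $dn$ half-edges uniformly at random. By Stirling's formula, the expected number of cycles of length $k=\lfloor dn/(d+1)\rfloor$ is
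$$\frac{n!}{(n-k)!\,2k}\,\bigl(d(d-1)\bigr)^k\,\frac{(dn-2k-1)!!}{(dn-1)!!}=b_*(d)^{n+o(n)}.$$
Call a cycle \emph{short} if it has fewer than $g$ edges, and let $q=\lceil n/\sqrt{\log n}\rceil$. There are at most $(nd^2)^i$ potential cycles of length $i$. For large $n$, any $i\le gq$ specified pairs of half-edges all occur with probability at most $n^{-i}$. So the probability that there are $q$ vertex-disjoint short cycles is at most $(gd^{2g})^q/q!$, which decays faster than any exponential in $n$. No outcome has more than $2^{dn/2}$ cycles. Consequently some outcome has at least $b_*(d)^{n-o(n)}$ cycles and does not contain $q$ vertex-disjoint short cycles.

In this outcome, some set of at most $gq$ vertices meets every short cycle. Subdivide each edge incident with this set $g$ times. The result is a simple graph with girth at least $g$, with $dn/2+o(n)$ edges, and with the same number of cycles. Taking $d=6$, and adding isolated edges if necessary, completes the proof.
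\end{proof}

\begin{remark}
The construction shows that, for every $d\ge3$, the value $b_*(d)$ in Theorem~\ref{thm-bethe} is best possible. The proof of the upper bound shows that every graph with more than $\kappa_1^m$ cycles has $\tau^*(G)>m/254$.
\end{remark}

\section{Proof of Theorem~\ref{thm-paths}}\label{sec-proof}

We first state three inequalities, whose proofs are given in Section~\ref{sec-post}. Throughout, $k$ and $d$ range over $\{2,\dots,7\}$. Let
$$\mu_k(d)=a_k(2)+\beta(2)+f(2,d),\qquad S_k(j,d)=a_k(d)+(j-1)\mu_k(d).$$
Thus $\mu_k(d)$ is the contribution to $\Phi_s$ of a once-subdivided edge from $s$ to a vertex of degree $d$.

\begin{lemma}\label{lem-funnel}
We have $\mu_k(d)\ge a_k(d)$. Furthermore, for $2\le c\le\min\{k+1,7\}$,
$$S_k(c-1,c)+\beta(c)+f(c,d)\ge\mu_k(d)+(c-2)\omega_k.$$
\end{lemma}

For $1\le j\le k$ and $x>0$, define
$$
\psi_{k,j}(x)=\begin{cases}
1+\log(k\omega_kx)&\text{if }j=k\le4,\\
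\frac12+\log\frac{1+x}2&\text{if }(k,j)=(2,1),\\
\max\{\omega_4x,\,0.218\}&\text{if }(k,j)=(4,1),\\
\frac52\omega_4x+0.146&\text{if }(k,j)=(4,3),\\
j\omega_kx&\text{otherwise.}
\end{cases}
$$
In every case $\psi_{k,j}(x)$ is a non-decreasing convex function of $\log x$. Also, $\psi_{k,1}(1)=\omega_k$.

\begin{lemma}\label{lem-sum}
Let $j_1,\dots,j_c$ be positive integers whose sum is at most $k$ and different from $k-1$, where $c\ge1$. If $x_1,\dots,x_c\in(0,1]$, then
$$1+\log\Bigl(\omega_k\sum_{i=1}^cj_ix_i\Bigr)\le\sum_{i=1}^c\psi_{k,j_i}(x_i).$$
\end{lemma}

Let $f_1(n,d)=f_0(n,d)+[n=2]\nu(d)$, so that $f_1\le f$. For $n\ge2$ and $j\ge1$ with $n+j\le7$, put
\begin{align*}
\alpha(n,d)&=\omega_n^{-1}\exp\bigl(-1-\beta(n)+n(a_n(d)-f_1(n,d))\bigr),\\
\lambda(n,j,d)&=\beta(n+j)-\beta(n)+n\bigl(f_0(n+j,d)-f_1(n,d)\bigr).
\end{align*}
These describe a vertex whose degree falls from $n+j$ to $n$ and whose remaining neighbors all have degree $d$. The first bounds the effect of making it the new start of the path, and the second bounds the weight that it releases.

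\begin{lemma}\label{lem-root}
If $n\ge2$, $1\le j\le k$ and $n+j\le7$, then $\alpha(n,d)\le1$ and
$$S_k(j,n+j)+\lambda(n,j,d)\ge\psi_{k,j}(\alpha(n,d)).$$
\end{lemma}

We next describe the inductive step. Let $(G,s,t)$ be admissible with $s\ne t$, and let $k=\deg s$. Obtain $G'$ from $G-s$ by repeatedly deleting vertices of degree at most one. The triangle at $t$ survives. If a vertex has exactly one neighbor at the moment it is deleted, call that neighbor its \emph{parent}. This arranges the edges of $G-s$ outside $G'$ into rooted trees, which play the role of the funnels of~\cite{DMNNP}.

For a vertex $y\ne s$, let $T_y$ be the tree formed by $y$ and its descendants. Let $l_y$ be the number of edges from $s$ to $T_y$, and let $j_y$ be the number of edges joining $y$ to $s$ or to a child of $y$. If $y$ has a parent, then $j_y=\deg_Gy-1\ge1$. It follows by induction that $j_y\le l_y\le k$ for every $y$. Let $W(y)$ be the sum of the terms of $\Phi_s(G)$ that belong to the edges of $T_y$, to the edges from $s$ to $T_y$, and to the vertices of $T_y-y$.

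\begin{lemma}\label{lem-tree}
If $j_y\ge1$, then $W(y)\ge S_k(j_y,\deg_Gy)+(l_y-j_y)\omega_k$.
\end{lemma}
\begin{proof}
We use induction on the size of $T_y$. Let $d=\deg_Gy$. A child $z$ of $y$ with $\deg_Gz=c$ contributes $W(z)+\beta(c)+f(c,d)$ to $W(y)$. Since $j_z=c-1\le k$, the induction hypothesis and Lemma~\ref{lem-funnel} show that this is at least $\mu_k(d)+(l_z-1)\omega_k$. An edge $sy$ contributes $a_k(d)$, and there is at most one such edge because $G$ is simple. Summing and using $\mu_k(d)\ge a_k(d)$ gives the claim.
\end{proof}

Let $R$ be the set of vertices $r$ of $G'$ with $j_r\ge1$. For $r\in R$ let $n_r=\deg_{G'}r$, so that $\deg_Gr=n_r+j_r$. As $v$ ranges over the neighbors of $r$ in $G'$, let $\alpha_r$ be the geometric mean of the numbers $\alpha(n_r,\deg_{G'}v)$, and let $\lambda_r$ be the arithmetic mean of the numbers $\lambda(n_r,j_r,\deg_{G'}v)$.

\begin{lemma}\label{lem-drop}
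We have $\Phi_s(G)\ge F(G')-1-\log\omega_k+\sum_{r\in R}(W(r)+\lambda_r)$.
\end{lemma}
\begin{proof}
Consider an edge of $G'$ whose ends have degrees $c,d$ in $G'$ and degrees $c^+,d^+$ in $G$. The function $f_0$ is a sum of three terms, each the product of a non-decreasing function of one argument and a non-decreasing function of the other. Therefore
$$f_0(c^+,d^+)-f_0(c,d)\ge\bigl(f_0(c^+,d)-f_0(c,d)\bigr)+\bigl(f_0(c,d^+)-f_0(c,d)\bigr).$$
As $\nu$ is non-negative and non-decreasing, this implies
\begin{align*}
f(c^+,d^+)-f(c,d)&\ge[c^+>c]\bigl(f_0(c^+,d)-f_1(c,d)\bigr)\\
&\quad+[d^+>d]\bigl(f_0(d^+,c)-f_1(d,c)\bigr).
\end{align*}
Summing, we see that the vertices and edges of $G'$ contribute at least $F(G')+\sum_{r\in R}\lambda_r$ to $\Phi_s(G)$.

Apart from these terms, the constant $-1-\log\omega_k$ and the sums $W(r)$, the only terms of $\Phi_s(G)$ come from tree components of $G-s$ and the edges joining them to $s$. Their total is non-negative, since $a_k>0$, $\beta\ge0.072$ and $f\ge-0.0038$.
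\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-paths}]
We use induction on $|V(G)|$. Let $k=\deg s$.

If $s=t$, we need $\Phi_s(G)\ge0$. In this case $s$ has two neighbors of degree two, and $-1-\log\omega_k+2a_k(2)>0$ for every $k$. The other terms have a non-negative sum, because $a_k>0$, $\beta(d)\ge0.036d$ and $f\ge-0.0038$.

Now let $s\ne t$, and use the notation above. For every $r\in R$, the triple $(G',r,t)$ is admissible, and $\Phi_r(G')\le F(G')+\log\alpha_r$ since $f_1\le f$. A path from $s$ to $t$ enters some tree $T_r$ with $r\in R$, follows it to $r$, and then stays in $G'$. By the induction hypothesis,
\begin{equation}\label{eq-step}
p_{s,t}(G)=\sum_{r\in R}l_r\,p_{r,t}(G')\le e^{F(G')}\sum_{r\in R}l_r\alpha_r.
\end{equation}
We may therefore assume that $R$ is non-empty.

Fix $r\in R$. We average Lemma~\ref{lem-root} over the neighbors of $r$ in $G'$ and use the convexity of $\psi_{k,j_r}(x)$ in $\log x$. This gives $\alpha_r\le1$ and $S_k(j_r,n_r+j_r)+\lambda_r\ge\psi_{k,j_r}(\alpha_r)$. Since $\omega_k\ge\psi_{k,1}(\alpha_r)$, Lemma~\ref{lem-tree} yields
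$$W(r)+\lambda_r\ge\psi_{k,j_r}(\alpha_r)+(l_r-j_r)\psi_{k,1}(\alpha_r).$$

The sum $\sum_{r\in R}l_r$ counts all edges at $s$ except those going to tree components of $G-s$. Each such component receives at least two edges from $s$, as $G$ has minimum degree at least two. So this sum is at most $k$ and different from $k-1$. Apply Lemma~\ref{lem-sum} to the list containing, for each $r\in R$, the pair $(j_r,\alpha_r)$ and $l_r-j_r$ copies of the pair $(1,\alpha_r)$. We obtain
$$\sum_{r\in R}(W(r)+\lambda_r)\ge1+\log\omega_k+\log\sum_{r\in R}l_r\alpha_r.$$
By Lemma~\ref{lem-drop}, the right-hand side of (\ref{eq-step}) is at most $e^{\Phi_s(G)}$.
\end{proof}

\section{Postponed proofs}\label{sec-post}

We begin with the concavity lemma. Row-sum bounds of the kind used in its proof were established for general sector-stable polynomials by Alimohammadi, Anari, Shiragur and Vuong~\cite{AASV}. In our case a direct calculation suffices.

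\begin{proof}[Proof of Lemma~\ref{lem-concave}]
For $d\le2$ the functions in the lemma vanish identically and $b_*(d)=1$. So let $d\ge3$.

The function in (a) is the maximum of the conditional entropy $\mathrm H(Y\mid[i\in Y])$ over all distributions of $Y$ with marginals $p$. Conditional entropy is concave in the distribution and the marginals are linear in it, so (a) follows.

For (b), note that $\eta_d$ is concave and upper semicontinuous, and hence continuous on every segment in $P_d$. As $P_d$ has full dimension, it suffices to prove concavity in the interior. There we use two standard facts about maximum-entropy distributions. First, the optimal $Y$ satisfies $\Pr(Y=I)\propto\prod_{i\in I}z_i$ for $|I|\in\{0,2\}$, for some $z_1,\dots,z_d>0$. Second, the Hessian of $\eta_d$ is $-\Sigma^{-1}$, where $\Sigma$ is the covariance matrix of the indicators $[i\in Y]$. Let $D$ be the diagonal matrix with entries $p_i(1-p_i)$. The Hessian of the function in (b) is $-\Sigma^{-1}+\frac12D^{-1}$, so we must show that all eigenvalues of $D^{-1}\Sigma$ are at most $2$.

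Fix $i$. Let $Z_1=\sum_{j\ne i}z_j$, and let $Z_2$ be the sum of $z_jz_{j'}$ over all two-element sets $\{j,j'\}$ not containing $i$. For $j\ne i$ put
$$u_j=\frac{z_j}{Z_1},\qquad v_j=\frac{z_j(Z_1-z_j)}{Z_2},\qquad\theta=\frac{Z_2}{1+Z_2}.$$
Then $\sum_ju_j=1$ and $\sum_jv_j=2$. Also $v_j\ge u_j$, because $Z_2\le Z_1(Z_1-z_j)$. The $(i,j)$ entry of $D^{-1}\Sigma$ is
$$\Pr(j\in Y\mid i\in Y)-\Pr(j\in Y\mid i\notin Y)=u_j-\theta v_j,$$
and
$$\sum_{j\ne i}|u_j-\theta v_j|\le\sum_{j\ne i}\bigl((1-\theta)u_j+\theta(v_j-u_j)\bigr)=1.$$
The diagonal entries equal $1$. Hence every row of $D^{-1}\Sigma$ has absolute sum at most $2$, which proves concavity.

By concavity and symmetry, the maximum is attained at a point with $p_1=\dots=p_d=2x/d$, where $x=\Pr(|Y|=2)$. The value there is
$$h(x)+x\log\binom d2-\frac d2\,h\Bigl(\frac{2x}d\Bigr).$$
Its derivative $\log\frac{d(d-1)(1-x)}{d-2x}$ vanishes at $x=\frac d{d+1}$, where the value is $\log b_*(d)$.
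\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-funnel}]
The left part of the following table gives $\mu_k(d)$, from which $\mu_k(d)\ge a_k(d)$ can be read off. The right part gives $S_k(c-1,c)+\beta(c)-(c-2)\omega_k$.
$$
\begin{array}{c|ccc|ccccc}
k&d\le4&d=5&d\ge6&c=3&c=4&c=5&c=6&c=7\\ \hline
2&.2614&.2656&.2776&.3334\\
3&.1666&.1708&.1828&.2528&.2671\\
4&.1010&.1052&.1172&.1793&.2022&.1742\\
\ge5&.1062&.1104&.1224&.2170&.2597&.2542&.2665&.2429
\end{array}
$$
For $c=2$ the second claim holds with equality. For $c\ge3$ it holds because $f\ge-0.0038$, while in each row every entry on the right exceeds every entry on the left by more than $0.05$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sum}]
Let $Q=\omega_k\sum_ij_ix_i$. If $j_1=k\le4$, equality holds. If $k=2$ and $j_1=j_2=1$, the claim is equivalent to $(1-x_1)(1-x_2)\ge0$.

Suppose that $k=4$ and some $j_i$ equals $3$. After reordering, $c=2$ and $(j_1,j_2)=(3,1)$. The inequality $1+\log(\frac56Q)\le\frac56Q$ gives
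$$1+\log Q\le\tfrac52\omega_4x_1+\tfrac56\psi_{4,1}(x_2)+\log\tfrac65.$$
This suffices, because $\log\frac65<0.146+\frac{0.218}6\le0.146+\frac16\psi_{4,1}(x_2)$.

In all remaining cases $\psi_{k,j_i}(x_i)\ge j_i\omega_kx_i$ for every $i$, and we use $1+\log Q\le Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-root}]
There are finitely many cases, and they are all listed in Table~\ref{tab}. Each row fixes $j$, $n$ and a range of values of $d$. It gives an upper bound $\bar\alpha$ on $\alpha(n,d)$ and a lower bound $\underline\lambda$ on $\lambda(n,j,d)$ over that range, both obtained by substituting into the definitions. The last four columns give lower bounds on
$$10^4\bigl(S_k(j,n+j)+\underline\lambda-\psi_{k,j}(\bar\alpha)\bigr),$$
and are blank when $j>k$. For example, if $j=1$, $n=4$ and $d\ge5$, then
$$\alpha(4,d)=\frac{e^{-1.3865}}{0.3333}<0.74993,\qquad\lambda(4,1,d)=0.1785+4\cdot0.0032=0.1913,$$
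and for $k=4$ we get $0.0587+0.1913-0.3333\cdot0.74993>0.4\cdot10^{-4}$.

In every row $\bar\alpha<1$ and all the margins are positive. Since $\psi_{k,j}$ is non-decreasing, the lemma follows.
\end{proof}

\begin{table}[ht]
$$
\begin{array}{ccc|cc|rrrr}
j&n&d&\bar\alpha&\underline\lambda&k=2&k=3&k=4&k\ge5\\ \hline
1&2&\le4&0.99995&0.3106&0.2&142&63&388\\
1&2&5&0.96382&0.2946&22&123&23&338\\
1&2&\ge6&0.89472&0.2706&140&153&13&310\\
1&3&\le4&0.85236&0.2387&47&0.2&1&158\\
1&3&\ge5&0.88149&0.2501&5&0.3&17&183\\
1&4&\le3&0.66592&0.1633&212&49&0.4&7\\
1&4&4&0.71136&0.1785&95&23&1&20\\
1&4&\ge5&0.74993&0.1913&0.7&0.7&0.4&30\\
1&5&\text{all}&0.65336&0.1599&2&64&6&11\\
1&6&\text{all}&0.57838&0.1600&467&358&7&242\\ \hline
2&2&\le4&0.99995&0.5493&1&285&292&815\\
2&2&\ge5&0.96382&0.5169&45&243&209&712\\
2&3&\le4&0.85236&0.4058&63&120&15&357\\
2&3&\ge5&0.88149&0.4382&51&216&144&503\\
2&4&\le4&0.71136&0.3232&913&517&249&514\\
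2&4&\ge5&0.74993&0.3512&665&495&271&558\\
2&5&\text{all}&0.65336&0.3199&1731&937&602&836\\ \hline
3&2&\le5&0.99995&0.7202&&42&100&642\\
3&2&\ge6&0.89472&0.7018&&970&793&1424\\
3&3&\le4&0.85236&0.5657&&334&25&692\\
3&3&\ge5&0.88149&0.5981&&322&106&748\\
3&4&\text{all}&0.74993&0.4832&&790&54&807\\ \hline
4&2&\le5&0.99995&0.8801&&&28&645\\
4&2&\ge6&0.89472&0.8617&&&956&1749\\
4&3&\le4&0.85236&0.7257&&&81&908\\
4&3&\ge5&0.88149&0.7581&&&69&875\\ \hline
5&2&\text{all}&0.99995&1.0217&&&&225
\end{array}
$$
\caption{The cases of Lemma~\ref{lem-root}. Margins are in units of $10^{-4}$.}\label{tab}
\end{table}

\begin{thebibliography}{9}

\bibitem{AASV}
Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong,
Fractionally log-concave and sector-stable polynomials: counting planar matchings and more,
arXiv:2102.02708 (2021).

\bibitem{AT}
A. Arman and S. Tsaturian,
The maximum number of cycles in a graph with fixed number of edges,
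\emph{Electron. J. Combin.} 26(4) (2019), P4.42.

\bibitem{DJ}
D. Dong and V. Jain,
Optimal girth-dependent bounds for the Bethe approximation of the permanent,
arXiv:2609.02017 (2026).

\bibitem{DMNNP}
Z. Dvo\v{r}\'ak, N. Morrison, J. A. Noel, S. Norin and L. Postle,
Bounding the number of cycles in a graph in terms of its degree sequence,
arXiv:1907.12091 (2019).

\bibitem{G}
H. Garmo,
The asymptotic distribution of long cycles in random regular graphs,
\emph{Random Structures Algorithms} 15 (1999), 43--92.

\bibitem{K}
Z. Kir\'aly,
Maximum number of cycles and Hamiltonian cycles in sparse graphs,
Technical report, Egerv\'ary Research Group (2009).

\bibitem{MM}
E. Marinari and R. Monasson,
Circuits in random graphs: from local trees to global loops,
\emph{J. Stat. Mech.} (2004), P09004.

\bibitem{V}
P. O. Vontobel,
The Bethe permanent of a nonnegative matrix,
\emph{IEEE Trans. Inform. Theory} 59 (2013), 1866--1901.

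\end{thebibliography}

\end{document}
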